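\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\title{Random Dynamic Monopolies in Majority Dynamics\\ with Biased Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Each vertex of the $d$-dimensional torus or lattice is initially active with probability $p$. It then repeatedly adopts the majority state of its neighbors, and a tie is resolved in favor of the active state with probability $q$. For $q=1$ this is reversible $d$-bootstrap percolation; for $q=1/2$, in continuous time, it is zero-temperature Glauber dynamics. We prove for all $d\ge3$ that no bias $q<1$ lets an arbitrarily small minority win, and we determine how large the minority must be when $q$ is close to $1$. On the torus of side $n\le\infty$, the threshold between extinction and takeover has order
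\[
\Big(\log_{(d-1)}\min\big\{n,\tfrac1{1-q}\big\}\Big)^{-1/2^{d-1}},
\]
where $\log_{(k)}$ is the $k$-fold logarithm. This holds up to a constant factor for synchronous updates, and up to a factor of lower order in continuous time. It answers a question of Damron, Petrov, and Sivakoff~\cite{DPS} in every dimension $d\ge3$.
\end{abstract}
\noindent\textbf{\textit{Key Words:}} Bootstrap percolation, dynamic monopoly, majority rule, zero-temperature Glauber dynamics, fixation

\section{Introduction}
Suppose that the members of a population hold one of two opinions and keep adopting the one that is more common among their neighbors. Call the two opinions \emph{active} and \emph{inactive}. When a member has an even number of neighbors, ties occur, and one opinion may have an advantage in a tie. Can this advantage make up for an overwhelming initial deficit?

On the $d$-dimensional torus $\T_n^d$, a vertex is tied when exactly $d$ of its neighbors are active. If ties always go to the active state, the rule is \emph{reversible $d$-bootstrap percolation} (reversible $d$-BP). If, in addition, active vertices never recover, it is ordinary \emph{$d$-BP}. A configuration from which the whole graph becomes active is a \emph{dynamic monopoly}, or \emph{dynamo}. Jeger and Zehmakan~\cite{JZ} determined the asymptotic size of a smallest dynamo and noted how strongly it depends on the treatment of ties. It has order $n^{d-1}$ in reversible $d$-BP, but order $n^d$ if tied vertices keep their state. They also pointed to the problem of finding, in all dimensions, the density at which a \emph{random} configuration becomes a dynamo.

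For deterministic rules this density is now understood. For $d$-BP it has order $1/\log_{(d-1)}n$, by work of Aizenman and Lebowitz~\cite{AL}, Cerf and Cirillo~\cite{CC}, and Cerf and Manzo~\cite{CM}; the constant was found in general in~\cite{BBDM}. For reversible $d$-BP it has order $(\log_{(d-1)}n)^{-1/2^{d-1}}$, by Schonmann~\cite{Sch90} for $d=2$ and Zehmakan~\cite{Zeh} in general. Thus a minority of any fixed density wins on a large torus, provided that it wins every tie.

In the \emph{$q$-majority process}, a tie goes to the active state with probability $q$. Vertices are updated either synchronously or asynchronously, by independent Poisson clocks. The asynchronous process with $q=1/2$ is the zero-temperature Glauber dynamics of the Ising model; see~\cite{YZ} for its synchronous counterpart. Fontes, Schonmann, and Sidoravicius~\cite{FSS} proved that in Glauber dynamics on $\Z^d$, $d\geq2$, a sufficiently small minority dies out. Morris~\cite{Mor} showed that the critical density tends to $1/2$ as $d\to\infty$.

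Damron, Petrov, and Sivakoff~\cite{DPS} studied the asynchronous process for general $q$. Let $q_c(p)$ be the infimum of those $q$ for which the active state, started with density $p$, almost surely takes over $\Z^d$. They proved that $q_c(p)<1$ for every $p>0$. Their main question (Question~1 of~\cite{DPS}) is whether $1/2<q_c(p)<1$ for some $p$ and $d\geq2$. As they explain, the difficulty is to show that a minority which first appears to die out does not come back much later with the help of the bias. To our knowledge, the literature contains no extinction result for any $q>1/2$.

\textbf{Our contribution:} For every $d\ge3$ and every $q<1$, we prove that a sufficiently small minority dies out. We also locate the transition as $q\to1$, uniformly in the size of the torus (see Table~\ref{tab} and Theorem~\ref{thm:main}). The result is that losing a fraction $1-q$ of the ties has the same effect on the order of the threshold as confining reversible $d$-BP to a torus of side $1/(1-q)$. In particular, the question of~\cite{DPS} has a positive answer for all $d\ge3$ and all small $p$, and
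\[
\frac1{1-q_c(p)}=\exp_{(d-1)}\Big(p^{-2^{d-1}+o(1)}\Big)\qquad\text{as }p\to0.
\]

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|}
\hline
\textbf{process} & \textbf{threshold density}\\ \hline\hline
$d$-BP & $\Theta\big((\log_{(d-1)}n)^{-1}\big)$ \cite{CM,BBDM}\\ \hline
reversible $d$-BP ($q=1$) & $\Theta\big((\log_{(d-1)}n)^{-1/2^{d-1}}\big)$ \cite{Zeh}\\ \hline
synchronous $q$-majority & {\boldmath$\Theta\big((\log_{(d-1)}m)^{-1/2^{d-1}}\big)$}\\ \hline
asynchronous $q$-majority & {\boldmath$(\log_{(d-1)}m)^{-1/2^{d-1}+o(1)}$}\\ \hline
\end{tabular}
\caption{The density at which the active state takes over $\T_n^d$, for $d\ge3$. Here $m=\min\{n,1/(1-q)\}$ is large. The new results are in bold, and they also hold on $\Z^d$.}\label{tab}
\end{table}

We now describe the proof. The argument of~\cite{FSS} alternates between confining the minority to small separated boxes and waiting until these boxes vanish. For $q=1/2$ a box vanishes in polynomial time. For $q>1/2$ one expects an exponentially long wait. This is long enough for a rare large box to reach the small ones and grow by absorbing them, so a single family of separated boxes no longer confines the process.

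We use two families at once, one of small boxes and one of much larger boxes. The boxes within a family are separated, but the two families may overlap arbitrarily. A vertex outside their union has at most two neighbors in it, so for $d\ge3$ the union confines the process. We wait until the small boxes vanish. The large boxes then become the small boxes of the next stage, and the places where the construction failed become the large ones. The second family gains a whole exponential, which pays for the long wait. This gives a criterion for extinction (Theorem~\ref{thm:criterion}).

Both halves of the main theorem follow from this criterion. At low density we verify it with a version of the Cerf--Manzo estimate for dependent initial sets. At high density we compare the process with modified bootstrap percolation, as in~\cite{DPS,Zeh}, and apply the criterion to the \emph{inactive} vertices.

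Our method does not apply to $d=2$, and it does not give the constant in the threshold. Nor does it settle the conjecture that every initial majority wins when $q=1/2$ (see~\cite{Mor}).

\subsection{Preliminaries and Basic Definitions}
Fix $d\ge3$. Constants depend only on $d$, and \emph{large} means larger than such a constant. We write $\log_{(k)}$ and $\exp_{(k)}$ for $k$-fold iterates.

\begin{definition}[$q$-majority process]
The \emph{input} of a vertex consists of its initial state, its update times, and one coin for each update. The initial state is active with probability $p$. The update times are the positive integers in the \emph{synchronous} process, and form a Poisson process of rate one in the \emph{asynchronous} process. A coin shows ``active'' with probability $q$ and ``inactive'' otherwise. All these choices are independent.

At an update, a vertex becomes active if more than $d$ of its neighbors were active just before, becomes inactive if fewer than $d$ were, and otherwise follows its coin. The active state \emph{dies out} (\emph{takes over}) if each vertex is inactive (active) from some time on.
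\end{definition}
We write $A_t$ for the set of active vertices at time $t$. The process is monotone in the starting set, in $p$, and in $q$. Exchanging the two states replaces $(p,q)$ by $(1-p,1-q)$.

We regard the process on $\T_n^d$ as a process on $\Z^d$ with periodic input. An event determined by the input in a cube of side at most $n$ has the same probability for periodic and for independent input. Unless the torus is mentioned, probabilities refer to independent input.

Distances are $\ell^\infty$-distances, and $B(x,r)$ is the ball of radius $r$ around $x$. A \emph{box} is a product of integer intervals, and its \emph{size} is the number of vertices on its longest side. The size of a finite set is that of its bounding box. Two boxes are \emph{separated} if their graph distance is at least three.

\begin{definition}[closed]
A set $U\subset\Z^d$ is \emph{closed} if every vertex outside $U$ has fewer than $d$ neighbors in $U$. The \emph{closure} $[S]$ is the smallest closed set containing $S$, that is, the final set of $d$-BP started from $S$.
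\end{definition}
Boxes are closed. A process started inside a closed set never leaves it, and the connected components of that set then evolve without affecting each other.

\begin{definition}[sparse]
A random set $X\subset\Z^d$ is \emph{$(a,\rho)$-sparse} if, for every $x$, the event $x\in X$ is determined by the input in $B(x,a)$ and has probability at most $\rho$.
\end{definition}

All time intervals below have the form $I=(t,t+T]$, with integers $t\ge0$ and $T\ge1$. A vertex $x$ is \emph{$\ell$-fast} for $I$ if there is a walk $x=x_1,x_2,\dots,x_\ell$ whose vertices are updated at strictly decreasing times in $I$. This event is determined by the input in $B(x,\ell)$.

\begin{lemma}\label{lem:local}
If $x$ is not $\ell$-fast for $I$, then throughout $I$ it has the same state as in the process started at time $t$ from $A_t\cap B(x,\ell)$. If $\ell\ge20dT$, then $x$ is $\ell$-fast with probability at most $e^{-\ell}$, also on the torus.
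\end{lemma}
\begin{proof}
Trace the state of $x$ back through the updates on which it depends. If $x$ is not $\ell$-fast, this reaches time $t$ without leaving $B(x,\ell)$. In the synchronous process no vertex is $\ell$-fast when $\ell>T$. In the asynchronous process, the expected number of walks with decreasing update times is at most $(2d)^\ell T^\ell/\ell!\le(e/10)^\ell\le e^{-\ell}$.
\end{proof}

A box is \emph{stubborn} for $I$ if the process started at time $t$ from exactly this box has an active vertex at time $t+T$. This event is determined by the input in the box. By monotonicity, if a finite component of a closed set containing $A_t$ has an active vertex at time $t+T$, then its bounding box is stubborn. For $q<1$, put
\[
L:=\log\frac6{1-q}.
\]

\begin{lemma}\label{lem:erosion}
If $w$ is large and $T\ge\exp(Lw^{d+2})$, then a box of size at most $w$ is stubborn for $I$ with probability at most $e^{-\sqrt T}$. In particular, every finite active set dies out almost surely.
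\end{lemma}
\begin{proof}
Call a unit time interval \emph{good} if every vertex of the box is updated in it and all coins of these updates show ``inactive''. In both versions of the process this has probability at least $((1-q)/6)^{w^d}$.

Divide the box into at most $dw$ layers according to the sum of the coordinates. If the first $j-1$ layers are inactive, every vertex of the first $j$ layers has $d$ inactive neighbors. So $j$ consecutive good intervals make the first $j$ layers inactive. A run of $\lceil dw\rceil$ good intervals therefore clears the box, and it has probability at least $\exp(-2dLw^{d+1})\ge T^{-1/4}$. The interval $I$ offers at least $T^{3/4}$ independent attempts.
\end{proof}

\section{Results}
We first state the main theorem. Section~\ref{sec:criterion} proves the extinction criterion, and Sections~\ref{sec:low} and~\ref{sec:high} apply it to low and high densities.

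\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $c,C,m_0>0$ with the following property. Consider the $q$-majority process with $q<1$ on $\T_n^d$, or on $\Z^d$ with $n=\infty$, and suppose that
\[
m:=\min\Big\{n,\frac1{1-q}\Big\}\ge m_0.
\]
Let $\kappa=c$ for the synchronous process and $\kappa=(\log_{(d)}m)^{-C}$ for the asynchronous process.
\begin{itemize}
\item[(i)] If $p^{2^{d-1}}\le\kappa/\log_{(d-1)}m$, the active state dies out.
\item[(ii)] If $p^{2^{d-1}}\ge C/\log_{(d-1)}m$, the active state takes over.
\end{itemize}
On $\Z^d$ these conclusions hold almost surely. On $\T_n^d$ they hold with probability $1-o(1)$ as $n\to\infty$, uniformly in $p$ and $q$.
\end{theorem}

\begin{corollary}
Let $d\ge3$ and $0<q<1$. There is $\delta>0$ such that, in both versions of the process on $\Z^d$, the active state almost surely dies out if $p\le\delta$ and takes over if $p\ge1-\delta$. For the asynchronous process,
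\[
\log_{(d-1)}\frac1{1-q_c(p)}=p^{-2^{d-1}+o(1)}\qquad\text{as }p\to0.
\]
In particular, $1/2<q_c(p)<1$ for all sufficiently small $p>0$.
\end{corollary}
\begin{proof}
For extinction, increase $q$ until $m\ge m_0$ and use part (i). For takeover, exchange the two states. The formula follows by solving the inequalities in (i) and (ii) for $m$.
\end{proof}

The following observation is the reason for the assumption $d\ge3$.

\begin{lemma}\label{lem:two}
Let $\mathcal F_1$ and $\mathcal F_2$ be families of boxes, where the boxes within each family are pairwise separated. Then the union of all boxes of $\mathcal F_1\cup\mathcal F_2$ is closed.
\end{lemma}
\begin{proof}
A vertex outside a box has at most one neighbor in it, and no vertex is adjacent to two separated boxes. So a vertex outside the union has at most $2<d$ neighbors in it.
\end{proof}

\subsection{A criterion for extinction}\label{sec:criterion}
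To produce separated boxes, we run the merging procedure of Aizenman and Lebowitz~\cite{AL} and set aside any box that becomes too large.

\begin{lemma}\label{lem:cover}
Let $a$ be large and let $X$ be $(a,a^{-4d})$-sparse. There is a $(4a^3,e^{-a^2/3})$-sparse set $X^*$ with the following property. For every finite $S\subset X$, the set $S\setminus X^*$ is covered by pairwise separated boxes of size less than $a^3$, each of which meets $S$.
\end{lemma}
\begin{proof}
Say that a box is \emph{crossed} by $X$ if, along each axis, the union of any two consecutive hyperplane sections of the box meets $X$. Let $X^*$ be the union of all crossed boxes of size between $a^3$ and $3a^3$.

Along the longest side of such a box, choose $\lfloor a^3/(2a+2)\rfloor$ pairs of consecutive sections at mutual distance greater than $2\lfloor a\rfloor$. These pairs meet $X$ independently, each with probability at most $2(3a^3)^{d-1}a^{-4d}\le1/e$. A vertex lies in at most $(3a^3)^{2d}$ boxes of size at most $3a^3$. Hence $X^*$ is sparse as claimed.

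Start with the vertices of $S$ as boxes. As long as two boxes of size less than $a^3$ are not separated, replace them by their bounding box. By induction, every box that arises has size at most $3a^3$, has a vertex of $S$ on each face, and is crossed by $X$. At the end, the boxes of size at least $a^3$ lie in $X^*$, and the others are pairwise separated.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $q<1$, let $a\ge L$ be large, and put $b=\exp(a^{1/3})$. Let $X$ be $(a,a^{-4d})$-sparse and let $Y$ be $(b,b^{-20d})$-sparse, both defined from the input by translation-invariant rules. Suppose that there is an integer $t$ such that $A_t\subset X\cup Y$ for every input.

Then the active state almost surely dies out on $\Z^d$. On $\T_n^d$ it dies out with probability $1-o(1)$ as $n\to\infty$, uniformly in the parameters, provided that either $n\ge b^{16}$, or $n\ge a^4$ and $Y=\emptyset$.
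\end{theorem}
\begin{proof}
\emph{One stage.} Put
\[
a'=b^4,\qquad b'=\exp(b^{4/3}),\qquad \ell=\lfloor b'/2\rfloor,\qquad T=\lceil\exp(a^{3d+7})\rceil,\qquad I=(t,t+T].
\]
We show that the hypothesis holds again at time $t+T$, with $a',b'$ in place of $a,b$.

Let $Z=Y\cup X^*$. By Lemma~\ref{lem:cover}, $Z$ is $(b,2b^{-20d})$-sparse. Applying that lemma to $Z$, with $b$ in place of $a$, gives a $(4b^3,e^{-b^2/3})$-sparse set $Z^*$.

Let $X'$ be the set of vertices within distance $2b^3$ of $Z$. It is $(a',a'^{-4d})$-sparse, because $2b^3+b\le b^4$ and $2(4b^3+1)^db^{-20d}\le b^{-16d}$. Let $Y'$ be the set of vertices $x$ for which at least one of the following holds:
\begin{enumerate}
\item $x$ is $\ell$-fast for $I$;
\item $B(x,\ell)$ meets $Z^*$;
\item $x$ lies in a box of size at most $a^3$ that is stubborn for $I$.
\end{enumerate}
We have $\ell\ge20dT$, $T\ge\exp(La^{3(d+2)})$ and $\sqrt T\ge b^2$. By Lemmas~\ref{lem:local} and~\ref{lem:erosion}, the three events have probabilities at most $e^{-\ell}$, $(2b')^de^{-b^2/3}$ and $a^{6d}e^{-\sqrt T}$. Each of these is at most $e^{-b^2/4}$. Hence $Y'$ is $(b',b'^{-20d})$-sparse.

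Fix $x\notin X'\cup Y'$. By Lemma~\ref{lem:local}, its states during $I$ are those of the process started from $S=A_t\cap B(x,\ell)$. Lemma~\ref{lem:cover}, applied to $S\cap X$, gives a separated family $\mathcal F_1$ of boxes of size less than $a^3$ that covers $S\setminus Z$. The set $S$ misses $Z^*$. So the same lemma, applied to $S\cap Z$, gives a separated family $\mathcal F_2$ of boxes of size less than $b^3$ that covers all of $S\cap Z$. By Lemma~\ref{lem:two}, the union $U$ of the two families is a closed set containing $S$.

Suppose that $x$ is active at some time in $I$, so that $x\in U$. The boxes of $\mathcal F_2$ lie within distance $b^3$ of $Z$, whereas $x$ is at distance more than $2b^3$ from $Z$. Therefore $x$ lies in a box $R\in\mathcal F_1$, and $R$ is a connected component of $U$. Since $x\notin Y'$, the box $R$ is not stubborn, so $x$ is inactive at time $t+T$. This proves that $A_{t+T}\subset X'\cup Y'$. Moreover, $R$ meets $X$, so
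\begin{equation}\label{eq:stage}
\PP(x\text{ is active at some time in }I)\le a'^{-4d}+b'^{-20d}+(2a^3+1)^da^{-4d}\le\frac1a.
\end{equation}

\emph{The lattice.} Iterating gives parameters $a_j,b_j$ and sets $X_j,Y_j$ for $j\ge1$, starting from the given ones. Since $\sum_j1/a_j<\infty$, the bound \eqref{eq:stage} and the Borel--Cantelli lemma show that each vertex is active in only finitely many stages.

\emph{The torus.} The inclusions above hold for every input, including a periodic one. Let $j$ be the first index with $n<b_j^{16}$. If $j=1$, then $Y_j=\emptyset$ and $n\ge a_j^4$ by assumption.

If $j>1$, then $n\ge b_{j-1}^{16}=a_j^4$. Stage $j-1$ produces $Y_j=\emptyset$ unless it has a fast vertex, a stubborn box, or a vertex of $Z^*$. The bound for fast vertices holds on the torus, and the other two events depend on balls of radius at most $4b_{j-1}^3<n/4$. Thus
\[
\PP(Y_j\ne\emptyset)\le3n^d\exp(-b_{j-1}^2/4)=o(1),
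\]
because $n<b_j^{16}$ gives $b_{j-1}^2>(\frac1{16}\log n)^{3/2}$.

In both cases $4a_j^3<n/4$ and $a_j>(\frac1{16}\log n)^3$, so $\PP(X_j^*\ne\emptyset)\le n^d\exp(-a_j^2/3)=o(1)$. If $Y_j$ and $X_j^*$ are empty, the merging procedure of Lemma~\ref{lem:cover}, run on the torus, covers all active vertices by separated boxes of size less than $a_j^3$. Each of these dies out almost surely, by Lemma~\ref{lem:erosion}.
\end{proof}

\subsection{Extinction at low density}\label{sec:low}
The exponent $2^{d-1}$ in Theorem~\ref{thm:main} is the least number of vertices that can survive in reversible $d$-BP. This fact is due to Zehmakan~\cite{Zeh}. We include a proof that covers both versions of the process.

\begin{lemma}\label{lem:seed}
Let $p$ be small. There are integers $\tau\ge1$ and $K\ge2$, a constant $C_0$, and a $(K,K^{C_0}p^{2^{d-1}})$-sparse set $W$, defined by a translation-invariant rule, such that $A_\tau\subset W$ for every input. Here $K$ is a constant for the synchronous process, and $K=O(\log(1/p))$ for the asynchronous process.
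\end{lemma}
\begin{proof}
Let $|S|<2^{d-1}$. Adding to a set a vertex with at least $d$ neighbors in it does not increase the edge boundary. By the Loomis--Whitney inequality~\cite{LW}, a finite set $U$ has at least $2d|U|^{(d-1)/d}$ boundary edges. Hence $|[S]|<2^d$.

A finite nonempty subgraph of $\Z^d$ with minimum degree at least $k$ has at least $2^k$ vertices. This follows by induction on $k$, by considering the two extreme sections in a nonconstant coordinate. So $[S]$ can be ordered in such a way that each vertex has fewer than $d$ later neighbors. Start the process from $S$. After $j$ successive periods in each of which all of $[S]$ is updated, the first $j$ vertices are inactive for good, whatever the coins show.

Put $u=1$ for the synchronous process and $u=\lceil2^d\log(1/p)\rceil$ for the asynchronous one. Let $\tau=2^du$ and $K=20d\tau$. Put $x$ into $W$ if $B(x,K)$ contains at least $2^{d-1}$ initially active vertices, if $x$ is $K$-fast for $(0,\tau]$, or if some vertex of $B(x,K)$ has no update in one of the periods $((j-1)u,ju]$, $1\le j\le2^d$. Lemma~\ref{lem:local} and the previous paragraph give $A_\tau\subset W$.

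The first event has probability at most $((3K)^dp)^{2^{d-1}}$. The other two are impossible in the synchronous process, and otherwise have probabilities at most $e^{-K}$ and $2^d(3K)^de^{-u}$.
\end{proof}

Say that a box $R$ is \emph{spanned} by a set $S$ if it is the bounding box of a connected subset of $[S\cap R]$. This property is increasing in $S$, depends only on $S\cap R$, and implies that $R$ meets $S$. The next lemma is standard~\cite{AL,CC}.

\begin{lemma}\label{lem:AL}
Let $S$ be finite. The bounding box of each component of $[S]$ is spanned by $S$. If some component has size at least $s\ge1$, then $S$ spans a box of size between $s$ and $3s$.
\end{lemma}
\begin{proof}
Build $[S]$ one vertex at a time, first adding the vertices of $S$ and then the others in order of activation. At each step, every component $D$ satisfies $D\subset[S\cap D]$. One new vertex takes the largest size of a component from $s'$ to at most $2s'+1$.
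\end{proof}

We need the following form of the theorem of Cerf and Manzo~\cite{CM}, which allows dependence. It is proved in the appendix.

\begin{lemma}\label{lem:CM}
There is $c_0>0$ with the following property. Let $W$ be $(K,\rho)$-sparse, where $K\ge2$ is an integer and $K^d\rho\le c_0$. Then every box of size
\[
\ell\le\exp_{(d-2)}\Big(\frac{c_0}{K^d\rho}\Big)
\]
is spanned by $W$ with probability at most $\exp(-\sqrt{\ell/K})$.
\end{lemma}

\begin{proof}\emph{(Theorem~\ref{thm:main}(i))}
By monotonicity, we may assume equality in the hypothesis. Take $\tau,K,W$ from Lemma~\ref{lem:seed}, and put
\[
N=\exp_{(d-2)}\Big(c_0K^{-d-C_0}p^{-2^{d-1}}\Big).
\]
For suitable $c$, $C$ and $m_0$, the argument of $\exp_{(d-2)}$ is at least $10\log_{(d-1)}m$. Therefore
\[
\log m\le N^{1/10},\qquad\text{and also}\qquad K\le\min\{\log N,\log m\}.
\]
Let $a=N$ and $b=\exp(N^{1/3})$.

Suppose first that $n<b^{16}$, and let $s=\frac19\min\{N,\sqrt n\}$. Then $\sqrt{s/K}\ge(\log n)^{4/3}$ for large $n$. By Lemma~\ref{lem:CM}, with probability $1-o(1)$ no box of size between $s$ and $3s$ in the torus is spanned by $W$. The proof of Lemma~\ref{lem:AL} then shows that all components of the closure of $W$ on the torus have size less than $s$. They die out by Lemma~\ref{lem:erosion}.

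Now suppose that $n\ge b^{16}$, which includes $n=\infty$. Then $\log n>N^{1/10}$, so $m=1/(1-q)$ and $L\le N^{1/8}$. Put
\[
w=N^{1/(8d+16)},\qquad T=\lceil\exp(N^{1/4})\rceil,\qquad \ell=\lfloor b/2\rfloor,\qquad I=(\tau,\tau+T].
\]
Let $X$ be the union of the boxes spanned by $W$ whose size lies between $w$ and $N/3$. Let $W'$ be the union of those whose size lies between $N/9$ and $N/3$. By Lemma~\ref{lem:CM}, $X$ is $(N,N^{-4d})$-sparse and $W'$ is $(N,\exp(-N^{2/5}))$-sparse.

Put $x$ into $Y$ if it is $\ell$-fast for $I$, if $B(x,\ell)$ meets $W'$, or if it lies in a box of size at most $w$ that is stubborn for $I$. Since $T\ge\exp(Lw^{d+2})$,
\[
\PP(x\in Y)\le e^{-\ell}+(2b)^d\exp(-N^{2/5})+N^{2d}e^{-\sqrt T}\le b^{-20d}.
\]
So $Y$ is $(b,b^{-20d})$-sparse.

Let $x\notin Y$ be active at time $\tau+T$, and let $S=A_\tau\cap B(x,\ell)\subset W$. By Lemma~\ref{lem:local}, $x$ is also active at this time in the process started from $S$. Hence $x$ lies in a component of $[S]$ whose bounding box $R$ is stubborn, and so $R$ has size greater than $w$. On the other hand, $S$ misses $W'$, so by Lemma~\ref{lem:AL} the box $R$ has size less than $N/9$. As $R$ is spanned by $W$, we get $x\in X$. Thus $A_{\tau+T}\subset X\cup Y$, and Theorem~\ref{thm:criterion} applies.
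\end{proof}

\subsection{Takeover at high density}\label{sec:high}
In \emph{modified bootstrap percolation}, a site becomes occupied once it has an occupied neighbor in each of the $d$ coordinate directions. Let $J(\ell,\theta)$ be the probability that this process, run inside a cube of side $\ell$, fills the cube from an independent initial set of density $\theta$. We use two known results.
\begin{itemize}
\item Holroyd~\cite{Hol}: if $\lambda>\pi^2/6$, then $J(\ell,\lambda/\log_{(d-1)}\ell)\to1$ as $\ell\to\infty$.
\item Schonmann~\cite[Proposition 3.2]{Sch92}: there is $c_1>0$ such that $J(\ell,1/2)\ge1-e^{-c_1\ell}$ for large $\ell$.
\end{itemize}
Divide a cube of side $\ell^2$ into cubes of side $\ell$. One of these is filled as soon as it has a filled neighbor in each direction, so they obey the same rule as single sites. Consequently, for large $\ell$,
\begin{equation}\label{eq:mod}
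J(\ell^2,\theta)\ge1-e^{-c_1\ell}\qquad\text{whenever }\theta\ge2/\log_{(d-1)}\ell.
\end{equation}

\begin{proof}\emph{(Theorem~\ref{thm:main}(ii))}
Put $\ell=\lfloor m^{1/(20d)}\rfloor$, $a=2\ell^2$ and $T=1+a^{d+1}$. For a vertex $x$, let $Q_x=x+[0,a)^d$, and divide $Q_x$ into \emph{cells}, which are cubes of side two. Let $E_x$ be the event that all coins used in $Q_x$ up to time $T$ show ``active''. Its complement has probability at most $a^dT/m\le a^{-4d}/2$. On $E_x$, a vertex of $Q_x$ becomes active whenever it is updated with at least $d$ active neighbors. In particular, an active cell stays active until time $T$.

Consider the asynchronous process. Call a cell a \emph{seed} if its $2^{d-1}$ even vertices are initially active and are not updated in $(0,1]$, while all its odd vertices are updated in $(0,1]$. Cells are seeds independently, with probability at least a constant times $p^{2^{d-1}}$. On $E_x$, every seed is active at time $1$. If $C$ is large, \eqref{eq:mod} shows that with probability at least $1-e^{-c_1\ell}$ modified bootstrap percolation on the cells fills $Q_x$ from the seeds.

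In that case the remaining vertices of $Q_x$ can be ordered so that each has at least $d$ neighbors that come earlier or lie in a seed. Indeed, a cell with a filled neighboring cell in each direction can be filled starting from the corner next to those cells. Divide $(1,T]$ into $a^d$ periods of length $a$. With probability at least $1-a^{2d}e^{-a}$, every vertex of $Q_x$ is updated in each period. On $E_x$, the first $j$ vertices of the order are then active from the end of period $j$ until time $T$. So $Q_x$ is active at time $T$.

For the synchronous process we use its splitting by parity, as in~\cite{JZ}. For $\pi\in\{0,1\}$, the states of the vertices $y$ at the times $t$ with $y_1+\dots+y_d+t\equiv\pi\pmod2$ form a process of their own, in which the two parity classes are updated alternately. For this process, call a cell a seed if its vertices of parity $\pi$ are initially active. This has probability $p^{2^{d-1}}$. The argument above applies to both values of $\pi$, and every vertex is now certain to be updated in each period.

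In either version, let $X$ be the set of $x$ for which one of these requirements fails. It is $(a,a^{-4d})$-sparse, it is defined by a translation-invariant rule, and it contains every vertex that is inactive at time $T$. Moreover, $n\ge m\ge a^4$. Now exchange the two states. This replaces $q$ by $1-q\le1/2$, for which $L\le\log12\le a$. Theorem~\ref{thm:criterion}, with $Y=\emptyset$, shows that the inactive state dies out.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988).
\bibitem{BBDM} J. Balogh, B. Bollob\'as, H. Duminil-Copin, and R. Morris. The sharp threshold for bootstrap percolation in all dimensions. \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{CC} R. Cerf and E. N. M. Cirillo. Finite size scaling in three-dimensional bootstrap percolation. \emph{Ann. Probab.} 27 (1999).
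\bibitem{CM} R. Cerf and F. Manzo. The threshold regime of finite volume bootstrap percolation. \emph{Stochastic Process. Appl.} 101 (2002).
\bibitem{DPS} M. Damron, L. Petrov, and D. Sivakoff. Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP. \emph{Comm. Math. Phys.} 362 (2018). arXiv:1708.05806.
\bibitem{FSS} L. R. Fontes, R. H. Schonmann, and V. Sidoravicius. Stretched exponential fixation in stochastic Ising models at zero temperature. \emph{Comm. Math. Phys.} 228 (2002).
\bibitem{Gou} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008).
\bibitem{Hol} A. E. Holroyd. The metastability threshold for modified bootstrap percolation in $d$ dimensions. \emph{Electron. J. Probab.} 11 (2006).
\bibitem{JZ} C. Jeger and A. N. Zehmakan. Dynamic monopolies in reversible bootstrap percolation. arXiv:1805.07392 (2018).
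\bibitem{LW} L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55 (1949).
\bibitem{Mor} R. Morris. Zero-temperature Glauber dynamics on $\Z^d$. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{Sch90} R. H. Schonmann. Finite size scaling behavior of a biased majority rule cellular automaton. \emph{Physica A} 167 (1990).
\bibitem{Sch92} R. H. Schonmann. On the behavior of some cellular automata related to bootstrap percolation. \emph{Ann. Probab.} 20 (1992).
\bibitem{YZ} Z. Yang and S. Zhong. Extinction times for synchronous majority dynamics on the square lattice. arXiv:2611.35757 (2026).
\bibitem{Zeh} A. N. Zehmakan. Two phase transitions in two-way bootstrap percolation. arXiv:1809.10764 (2018).
\end{thebibliography}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:CM}}
We combine the slicing method of~\cite{CC,CM} with a recursion from continuum percolation~\cite{Gou}. In $\Z^k$, closures and spanned boxes refer to the $k$-neighbor rule, and the input may be any independent family of random variables indexed by $\Z^k$. The proof of Lemma~\ref{lem:AL} holds in every dimension $k\ge2$. Put $\gamma_2=1$, and $\gamma_k=1/2$ for $k\ge3$.

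\begin{lemma}\label{lem:ind}
For every $k\ge2$ there is $c_k>0$ with the following property. If $X\subset\Z^k$ is $(1,\rho)$-sparse and $\rho\le c_k$, then every box of size $\ell\le N_k(\rho):=\exp_{(k-2)}(c_k/\rho)$ is spanned by $X$ with probability at most $\exp(-\ell^{\gamma_k})$.
\end{lemma}

This implies Lemma~\ref{lem:CM}, with $c_0=c_d$. Partition $\Z^d$ into cubes of side $K$, and let $X$ be the set of cubes that meet $W$. Viewed as a subset of $\Z^d$, it is $(1,K^d\rho)$-sparse. The union of a closed set of cubes is closed, since the neighbors of a vertex outside its own cube lie in distinct adjacent cubes. So if $W$ spans a box $R$ of size $\ell$, then $X$ spans the box formed by the cubes that meet $R$. The size of this box lies between $\ell/K$ and $\ell$.

\medskip
\begin{proof}\emph{(Lemma~\ref{lem:ind})}
Let $R$ be a box of size $\ell$, with its longest side in the last direction. It is spanned with probability at most $\ell^k\rho$. By decreasing $c_k$, we may therefore assume that $\ell$ is large.

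Let $k=2$. If two consecutive rows of $R$ miss $X$, they also miss $[X\cap R]$, and $R$ is not spanned. Considering $\lfloor\ell/4\rfloor$ pairs of rows with disjoint inputs, we see that $R$ is spanned with probability at most $(2\ell\rho)^{\lfloor\ell/4\rfloor}$. This is at most $e^{-\ell}$ if $c_2$ is small.

Let $k\ge3$, and suppose that the lemma holds in dimension $k-1$. Put $N'=N_{k-1}(2\rho)$. Let $X_j$ be the projection onto $\Z^{k-1}$ of $X\cap R\cap(\Z^{k-1}\times\{2j,2j+1\})$. It is $(1,2\rho)$-sparse. The set
\[
\bigcup_j\,[X_j]\times\{2j,2j+1\}
\]
is closed: a vertex outside it has at most $k-2$ neighbors in it within its own hyperplane, and at most one in the last direction. So this set contains $[X\cap R]$.

If $X_j$ spans a box $R'$, call $R'\times\{2j,2j+1\}$ a \emph{brick}, and define its size to be that of $R'$. The bricks cover $[X\cap R]$. By induction, a given candidate of size $s\le N'$ is a brick with probability at most $\exp(-s^{\gamma_{k-1}})\le e^{-\sqrt s}$.

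\emph{Small bricks do not connect distant vertices.} For $r\ge10$, let $F(x,r)$ be the event that some path from $B(x,r)$ to the outside of $B(x,2r)$ is covered by bricks of size at most $\min\{r,N'\}$. It is determined by the input in $B(x,4r)$. Put $f(r)=\sup_x\PP(F(x,r))$.

Cover the spheres of radii $10r$ and $20r$ around $x$ by a bounded number of balls of radius $r$ with centers on the spheres. Suppose that $F(x,10r)$ occurs. Then either a brick of size in $(r,\min\{10r,N'\}]$ meets $B(x,20r+1)$, or both $F(y,r)$ and $F(z,r)$ occur for a center $y$ on the inner sphere and a center $z$ on the outer sphere. The last two events are independent. Hence, for a constant $C_k$,
\[
f(10r)\le C_kf(r)^2+C_kr^{2k}e^{-\sqrt r}.
\]
There is thus a power $r_0$ of ten, depending only on $k$, such that for $r\ge r_0$ the bound $f(r)\le r^{-4k}$ implies $f(10r)\le(10r)^{-4k}$. Also $f(r_0)\le(8r_0+1)^k\rho\le r_0^{-4k}$ if $c_k$ is small. So $f(r)\le r^{-4k}$ for every power of ten $r\ge r_0$.

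\emph{Crossing $R$.} Let $r$ be the power of ten with $\ell^{1/3}\le r<10\ell^{1/3}$. Choose $\lfloor\ell/(10r)\rfloor$ hyperplanes $H_i$ that meet $R$, are perpendicular to the last direction, and are at mutual distance at least $10r$. Let $G_i$ be the event that $F(x,r)$ occurs for some $x\in H_i\cap R$, or that a brick of size greater than $\min\{r,N'\}$ comes within distance $2r+1$ of $H_i$. The events $G_i$ are independent. If $R$ is spanned, they all occur, because the spanning connected set meets $H_i$ and extends to distance more than $2r$ from each of its vertices.

By Lemma~\ref{lem:AL}, a brick of size greater than $\min\{r,N'\}$ yields one whose size lies between $\frac13\min\{r,N'\}$ and $\min\{r,N'\}$. There are at most $\ell^{2k}$ candidates for bricks. Therefore
\[
\PP(G_i)\le\ell^kr^{-4k}+\ell^{2k}e^{-\sqrt{r/3}}+\ell^{2k}\exp\big(-(N'/3)^{\gamma_{k-1}}\big).
\]
The first two terms are at most $1/10$ because $\ell$ is large.

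For the third term, put $u=c_k/\rho\ge1$ and $M=c_{k-1}/(2c_k)$. Then $\log\ell\le\exp_{(k-3)}(u)$ and $N'=\exp_{(k-3)}(Mu)$. If $k=3$, this gives $N'\ge M\log\ell$, and $\gamma_2=1$. If $k\ge4$, it gives $N'\ge(\log\ell)^M$. In both cases the third term is at most $1/10$ once $c_k$ is small enough.

Thus $\PP(G_i)\le1/e$, and $R$ is spanned with probability at most $\exp(-\lfloor\ell/(10r)\rfloor)\le e^{-\sqrt\ell}$.
\end{proof}

\end{document}
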